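# Near-Optimal Miner Revenue without a Prior: Transaction Fee Mechanisms with Open Collusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transaction fee mechanism sells block space to users who may collude with the miners. If no coalition is allowed to gain, then the miners must earn nothing, and a finite block cannot benefit its users once two of them can collude. Wu, Shi and Chung obtained positive revenue by assuming a known value distribution and a known number of honest users. Their revenue is fixed in advance, and the finite-block barrier remains.

We show that both barriers disappear if coalitions may bid openly. We give a prior-free mechanism for finite blocks in which a truthful joint bid is an exactly dominant strategy for every coalition, and leaves everyone outside the coalition exactly as well off as without it. Suppose each coalition holds at most a $\rho$ fraction of the stake and at most $c$ units of real transactions, and the block size is $k$. Then the mechanism attains the optimal welfare and the market-clearing revenue up to an $O(\rho+\sqrt{c/k})$ fraction of the optimal welfare, and it burns almost nothing. We also determine the smallest possible loss: it is $\rho+c/k$ up to logarithmic factors, and $\Theta(\rho)$ when $c\le\rho^2k$.

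## 1 Introduction

A transaction fee mechanism (TFM) decides which transactions enter a block, what they pay, and how much of the payment reaches the miners. The rest is burnt. Following Roughgarden [Rou21] and Chung and Shi [CS23], one asks for three properties.

- *User incentive compatibility (UIC):* no user gains by lying.
- *Miner incentive compatibility (MIC):* no miner gains by deviating, for example by adding fake bids.
- *Side-contract-proofness (SCP):* no coalition of miners and users gains by deviating together.

**Limit on miner revenue.** These properties force the miner revenue to be zero [CS23]. Shi, Chung and Wu [SCW23] proved that this remains true in the *MPC-assisted model*, where a multi-party computation enforces the rules. They also proved that, in this model, a finite block gives users zero utility once a coalition may contain two users.

Wu, Shi and Chung [WSC24] asked which reasonable assumptions restore the revenue. They assume that at least $h$ honest users draw their values from a known distribution, and they obtain revenue $\Theta(h)$ in Bayesian equilibrium. They also prove the limits of this approach. With exact incentives, revenue cannot grow with the number of users who actually arrive, ex post guarantees are impossible, and the finite-block barrier persists. This leaves a basic question.

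> *Can a TFM with a finite block, no prior, and exact incentives for coalitions pay the miners nearly the market price of the block?*

### 1.1 Our Results and Contributions

SCP makes two demands. First, a coalition should have an optimal strategy that costs outsiders nothing. Second, that strategy should be to act as if the coalition did not exist. We keep the first demand and drop the second.

**Open side-contract-proofness.** We let any group file a *joint report* containing its stake and its bids. A TFM is *open-SCP* if two conditions hold, whatever the other players report.

1. One truthful joint report is optimal for every coalition. The alternatives include secret deals, split stake and any number of fake bids.
2. That report has no effect on the expected outcome of anyone else.

For a single user or miner, the first condition is exactly ex post UIC or MIC. The idea of letting coalitions declare themselves is due to Chen and Micali [CM12].

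Let $k$ be the block size. Suppose every coalition holds stake at most $\rho$ and real transactions of total size at most $c$. Write $\mathrm{OPT}$ for the optimal welfare and $v[k]$ for the $k$-th highest value, so that $k\,v[k]$ is the revenue at the highest market-clearing price.

**Theorem 1.1 (Informal: soft-clearing mechanism).** *There is a prior-free, open-SCP mechanism in the MPC-assisted model with the following guarantees, where $\epsilon=O(\rho+\sqrt{c/k})$. For all values and every partition of the players into coalitions:*

- *the total utility of users and miners, net of burning, is at least $(1-\epsilon)\mathrm{OPT}$;*
- *a stake $s$ earns at least $s\,(k\,v[k]-\epsilon\,\mathrm{OPT})$.*

The incentives are exact, and transactions may have different sizes. The errors are in fact proportional to $k\,v[k/2]$, so a few very large bids cannot inflate them. A version with scaled-down revenue works for every $\rho\le1$.

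Say that a TFM has *loss* $\delta$ if its confirmed value and its revenue are always within $\delta\cdot\mathrm{OPT}$ of the benchmarks $\mathrm{OPT}$ and $k\,v[k]$.

**Theorem 1.2 (Informal: the optimal loss).** *Let $\eta=\rho+c/k$. Every open-SCP mechanism has loss $\Omega(\eta)$, and some open-SCP mechanism has loss $O(\eta\log^2(4/\eta))$. If $c\le\rho^2k$, the optimal loss is $\Theta(\rho)$.*

Thus the loss can tend to zero exactly when no coalition holds a constant share of the stake or of the block. Two features of our mechanisms also turn out to be unavoidable.

**Theorem 1.3 (Informal: necessity).** *An open-SCP mechanism whose confirmation rule ignores stake earns zero revenue when nobody colludes. No mechanism satisfying ex post UIC and MIC earns a constant fraction of $k\,v[k]$ on all inputs, so an additive error is needed.*

### 1.2 Philosophical Discussions about Our Assumptions and Modeling

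**What is given up.** Open SCP relaxes SCP, and a coalition may strictly gain by filing jointly. Some such relaxation is forced by the zero-revenue theorem. The gain comes only from burnt fees and unused space, and in Theorem 1.1 all coalitions together gain at most $\epsilon\,\mathrm{OPT}$. Our results and those of [WSC24] are therefore formally incomparable. They keep SCP and assume a prior, while we relax SCP and assume nothing about the values or the number of users.

**The role of MPC.** We use the MPC only to ensure that every report is processed and that the coins are tossed after the reports are fixed. Bids need not be private. We make no claim for the plain model, where a miner can censor.

**Indifference.** As in a second-price auction, a player who knows the other bids may have further optimal strategies that hurt others. Open SCP does not exclude these.

### 1.3 Additional Related Work

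**Declared coalitions.** Chen and Micali [CM12] and Deckelbaum and Micali [DM17] obtain efficiency in multi-unit auctions with dominant strategies for coalitions of buyers. Their seller is trusted. In our setting the recipients of the revenue belong to the coalitions and can add fake bids, and protecting the revenue is the main difficulty.

**Collusion in TFMs.** Chung, Roughgarden and Shi [CRS24] extend the finite-block impossibility to OCA-proofness; see also [GY24]. They show that it can be avoided if the grand coalition's reference strategy may coordinate bids. Other approaches restrict the side contracts [FGR24] or study off-chain influence under a prior [GTW24].

Closest in spirit is the work of Zhang, Park and Wu [ZPW26], who also permit profitable collusion provided that outsiders are unharmed. Their notion covers *all* weakly profitable deviations, which ours does not. Their MPC-assisted mechanism uses a fixed reserve price and pays the miners at most one reserve price per block.

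**Techniques.** Basu et al. [BEOS19] spread revenue over many miners to discourage fake bids in large markets. Computing a participant's reward from the other bids alone comes from redistribution mechanisms [Bai97, Cav06]. Our price is a relative of the monopolistic price of Lavi, Sattath and Zohar [LSZ19].

## 2 Technical Roadmap

**A price that is costly to move.** Revenue cannot follow a losing bid, since losing bids are free. Write $b[y]$ for the $y$-th highest bid, take $K$ slightly below $k$, and consider the *soft clearing price*
$$S=\max_{y} e^{-(K-y)/(\epsilon k)}\,b[y],$$
where $y$ ranges from $k/2$ to $K$. Only winning bids affect $S$, and each added unit raises it by at most about $S/(\epsilon k)$. If the miners share roughly $kS$, then a miner with stake $s$ recovers at most about a fraction $\sigma\approx s/\epsilon$ of the cost of a fake bid. Fake bids are therefore unprofitable when $s<\epsilon$.

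**Paying the rebate in block space.** The same rebate makes a colluding user want to overbid, and this is the source of the zero-revenue theorem. We offer the coalition something at least as good: with probability $\sigma$, all bids in its joint report are confirmed for free. Since the stakes sum to 1, the lottery needs about $c/\epsilon$ units of space. Balancing this against $\epsilon k$ gives $\epsilon\approx\sqrt{c/k}$.

**Removing the square root.** The second mechanism charges ordinary bidders a small random premium, large enough to cover the rebate. A coalition is then compensated mainly by a waiver of the premium. This needs no extra space, and a single free winner suffices.

## 3 Model and Definitions

### 3.1 MPC-Assisted Model

Each user owns a *transaction* with a size $z>0$ and a value $v\ge0$ per unit of size. Each miner owns part of the stake, which totals 1. A *coalition* is a nonempty set of players. In a *$(\rho,c)$-environment*, where $0<\rho\le1$ and $0<c\le k$, every coalition has stake at most $\rho$ and transactions of total size at most $c$. With unit sizes, $c$ is the number of colluding users, as in [WSC24].

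A *bid* consists of a size and a unit price. An *identity* reports a stake of at most $\rho$ and finitely many bids of total size at most $c$. Identities are free. Stake is verifiable, so the reported stakes sum to 1.

An ideal functionality, which cannot be aborted, receives all reports and then runs the TFM. The TFM confirms bids of total size at most $k$, charges payments, and pays nonnegative rewards to identities with positive stake. The *miner revenue* is the sum of the rewards. As usual we require that:

- a confirmed bid pays at most its unit price per unit, and other bids pay nothing;
- the rewards never exceed the payments;
- identities are treated symmetrically.

**Strategy space and utility.** A coalition may create finitely many identities, divide its stake among them, and submit any bids. Each bid is either fake or carries one of the coalition's transactions, in which case it must be at least as large as that transaction. Transactions may be omitted or repeated. A transaction yields its value $zv$ once if some bid carrying it is confirmed. Utility is value plus rewards minus payments.

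### 3.2 Defining Incentive Compatibility

The *truthful joint report* of a coalition is a single identity holding all its stake and one bid $(z,v)$ for each of its transactions.

**Definition 3.1 (Open SCP).** A TFM is *open-SCP* in a $(\rho,c)$-environment if the following hold for every coalition $C$ and all reports of the other players.

1. *Dominance.* The truthful joint report maximizes the expected utility of $C$.
2. *No externality.* Every identity outside $C$ has the same confirmation probabilities, expected payment and expected reward under this report as when the members of $C$ report truthfully and separately.

A TFM that is ex post SCP for all coalitions becomes open-SCP by treating joint reports as separate ones.

**Notations.** A *book* $b$ is a finite multiset of bids. Let $N_b(t)$ be the total size of its bids with unit price at least $t$. For real $y>0$, put
$$b[y]=\max\{t\ge0:N_b(t)\ge y\},$$
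with $b[y]=0$ if the set is empty. If the bids are laid along the half-line in decreasing order of price, $b[y]$ is the price at position $y$. We write $x^+=\max\{x,0\}$.

For the book $v$ of true values, put
$$\mathrm{OPT}=\int_0^k v[y]\,dy,\qquad \Lambda=k\,v[k/2].$$
No feasible block has value above $\mathrm{OPT}$. Also $k\,v[k]\le \mathrm{OPT}$ and $\Lambda\le2\,\mathrm{OPT}$.

**Definition 3.2 (Loss).** A *truthful profile* consists of the truthful joint reports of any partition of the players into coalitions. A TFM has *loss* $\delta$ if, on every truthful profile, its expected confirmed value is at least $(1-\delta)\mathrm{OPT}$ and its expected miner revenue is at least $k\,v[k]-\delta\,\mathrm{OPT}$.

The mechanism that confirms nothing is open-SCP and has loss 1.

## 4 Feasibility for Finite Block Size

### 4.1 A Common Template

Let $b$ be the submitted book, $s_i$ the stake of identity $i$, and $b_{-i}$ the book without the bids of $i$. An identity holds size at most $c$, so $b[y+c]\le b_{-i}[y]\le b[y]$. Hence, for any identities $i$ and $j$, possibly equal,
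$$b_{-i}[y+2c]\ \le\ b_{-j}[y+c]\ \le\ b_{-i}[y].\tag{1}$$

The template has parameters $K,M>0$ and $\beta\in(0,1]$ satisfying
$$M\rho\le1,\qquad K+2c+\lceil\beta M\rceil c\le k.$$
It uses a reward function $R\ge0$, a base price $P_0$, and a regular price $P_r$ that depends on a random index $r$. Both prices must be nondecreasing as bids are added, and must satisfy $P_r(b)\ge P_0(b)\ge b[K+c]$.

> **MPC-assisted mechanism template**
>
> Sort the bids by decreasing unit price, breaking ties uniformly at random. The *front* is the longest prefix of size at most $K+2c$. Draw $r$, and put $\sigma_i=Ms_i$.
>
> Independently of the order and of $r$, make identity $i$ *free* with probability $\beta\sigma_i$, *preferred* with probability $(1-\beta)\sigma_i$, and *regular* otherwise. At most $\lceil\beta M\rceil$ identities are made free.
>
> - *Confirmation and payment rules.* All bids of a free identity are confirmed at no charge. The price of a preferred identity $i$ is $P_0(b_{-i})$, and that of a regular one is $P_r(b_{-i})$. Its bids that are in the front and offer at least this price are confirmed, and they pay this price per unit.
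> - *Miner revenue rule.* Identity $i$ receives $s_iR(b_{-i})\,X/\bar X$. Here $X$ is the total payment and $\bar X$ is its expectation given the sorted order. The reward is $0$ if $\bar X=0$.

The free identities are chosen by systematic sampling. Place half-open intervals of lengths $\beta\sigma_i\le1$ end to end from $0$, in random order. Draw $U$ uniformly from $[0,1)$, and select the intervals that meet $U+\mathbb Z$. This gives the stated probabilities and at most $\lceil\beta M\rceil$ winners, so the block size is respected.

**Lemma 4.1.**

(a) *A bid of identity $i$ with unit price above $b_{-i}[K+c]$ is in the front.*

(b) *Every bid that covers a position in $(0,K]$ is in the front.*

(c) *Divide the identities other than $i$ into sets $O$ and $J$, and let $o$ be the book of $O$. Let $y\le K$ and $t=b_{-i}[y]>0$. Then the front contains bids of $J$ with unit price at least $t$ and total size at least $y-N_o(t)$.*

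*Proof.* In (a), the bids that offer at least as much as the given bid have total size below $K+2c$. Next, each bid has size at most $c$, so the front either contains every bid or has size above $K+c$. This gives (b).

For (c), suppose first that all bids of price at least $t$ are in the front. Then the claim follows from $N_{b_{-i}}(t)\ge y$. Otherwise the front has size above $K+c$ and consists of bids of price at least $t$. At most $N_o(t)$ of this size belongs to $O$, and at most $c$ belongs to $i$. ∎

Say that a bid of identity $j$ *clears* if it is in the front and offers at least $P_r(b_{-j})$. Let $q_j^r$ be the total size of the bids of $j$ that clear. Consider two conditions, each required for every profile of reports, every sorted order and every identity $i$.

**(A)** For every division of the other identities into $O$ and $J$, where $O$ has book $o$,
$$R(b_{-i})-R(o)\le M\sum_{j\in J}\mathbf E_r\Big[q_j^r\,\big(P_r(b_{-j})-(1-\beta)P_0(o)\big)\Big].$$

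**(B)** $\bar X\ge R(b_{-i})$.

Every term on the right of (A) is nonnegative, because $o\subseteq b_{-j}$.

**Lemma 4.2.** *Under (A) and (B), the template is an open-SCP TFM, and identity $i$ has expected reward $s_iR(b_{-i})$.*

*Proof.* By (B) and $\sum_i s_i=1$, the rewards sum to at most $X$. Their expectations are as stated, even conditionally on the sorted order.

*No externality.* The status probabilities of $i$ depend only on $s_i$. Its prices, its expected reward, and the distribution of its bids in the front depend only on its own report and on $b_{-i}$. None of these changes when other identities merge.

*Dominance.* Fix a coalition with stake $s$, and put $\sigma=Ms\le1$. Let $o$ be the outsiders' book, and write $p=P_r(o)$ and $p_0=P_0(o)$. By Lemma 4.1(a), the truthful joint report has expected utility
$$sR(o)+\sum_{(z,v)}z\,\mathbf E_r[u(v)],\tag{2}$$
where the sum is over the coalition's transactions and
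$$u(v)=(1-\sigma)(v-p)^++\sigma\big[(1-\beta)(v-p_0)^++\beta v\big].$$

Now take any strategy, with set of identities $I$, and fix the sorted order. Apply (A) to each $i\in I$ with $J=I\setminus\{i\}$, multiply by $s_i$, and sum. The coalition's expected reward is at most
$$sR(o)+\sum_{j\in I}(\sigma-\sigma_j)\,\mathbf E_r\Big[q_j^r\big(P_r(b_{-j})-(1-\beta)p_0\big)\Big].$$
Fix $r$, and regard the terms of this sum as credits to the bids that clear. A bid of $j$ that clears is confirmed under every status. Per unit, its expected payment minus its credit equals
$$(1-\sigma_j)P_r(b_{-j})+\sigma_j(1-\beta)P_0(b_{-j})-(\sigma-\sigma_j)\big(P_r(b_{-j})-(1-\beta)p_0\big).$$
Since $P_r(b_{-j})\ge p$ and $P_0(b_{-j})\ge p_0$, this is at least
$$(1-\sigma)p+\sigma(1-\beta)p_0\ \ge\ 0 .$$
A bid that does not clear receives no credit. So every bid has nonnegative net cost, and fake bids contribute at most zero.

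Consider a transaction $(z,v)$. If some bid carrying it clears, it contributes at most
$$z\big(v-(1-\sigma)p-\sigma(1-\beta)p_0\big)\le z\,u(v).$$
Otherwise it is confirmed only through a free or preferred identity. The probabilities of being free sum to $\beta\sigma$ over $I$, and the gain is then at most $zv$. The probabilities of being preferred sum to $(1-\beta)\sigma$, and the gain is then at most $z(v-p_0)^+$. The contribution is again at most $z\,u(v)$. Averaging over $r$ shows that the strategy earns at most (2). ∎

### 4.2 MPC-Assisted, Soft-Clearing Mechanism

> **Parameters:** an integer $\alpha\ge3$ and $\epsilon=1/\alpha$, with $c\le\epsilon^2k/8$. Put
> $$a=\epsilon k,\qquad K=k-(\alpha+3)c,\qquad m=k/2,\qquad \gamma=\min\Big\{1,\frac1{\rho(\alpha+1)}\Big\}.$$
>
> **Mechanism:** let $g(y)=e^{-(K-y)/a}$, and define
> $$S(b)=\max_{m\le y\le K}g(y)\,b[y],\qquad P(b)=\max_{m\le y\le K}g(y)\,b[y+c],$$
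> $$R_1(b)=\big(K\,S(b)-a\,b[m]\big)^+ .$$
> Run the template with $\beta=1$, $M=\gamma(\alpha+1)$, $P_r=P_0=P$ and $R=\gamma R_1$.

The maxima exist because $b[\cdot]$ is a left-continuous step function and $g$ is continuous and increasing.

**Theorem 4.3.** *The soft-clearing mechanism is open-SCP in the $(\rho,c)$-environment. On every truthful profile:*

1. *the confirmed value is at least $\mathrm{OPT}-\epsilon\Lambda$;*
2. *an identity with stake $s$ has expected reward at least $\gamma s\,(k\,v[k]-\tfrac32\epsilon\Lambda)$;*
3. *if $\rho\le1/(\alpha+1)$, the expected amount burnt is at most $\tfrac32\epsilon\Lambda$.*

*Proof.* The parameters satisfy $\alpha c\le a/8$, $c\le a/24$ and $k-K\le a/4$. Since $\ln\alpha+\frac13\le\frac\alpha2$ for $\alpha\ge3$, they also satisfy
$$m+2c+a\ln\alpha\le K.\tag{3}$$
We will repeatedly use $(K-y)g(y)\le a/e$.

**The pivotal position.** Suppose a book $b'$ has $R_1(b')>0$, and let $y$ attain $S(b')$. Then $Kg(y)b'[y]>a\,b'[m]\ge a\,b'[y]$. So $g(y)>1/\alpha$, and (3) gives $y\ge m+2c$.

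Conditions (A) and (B) are trivial when $R_1(b_{-i})=0$. So assume $R_1(b_{-i})>0$. Let $y$ attain $S=S(b_{-i})$, and put $t=b_{-i}[y]>0$, so that $S=g(y)t$. By (1), every identity $j$ satisfies
$$e^{-2c/a}S=g(y-2c)\,t\ \le\ P(b_{-j})\ \le\ S\ \le\ t.\tag{4}$$
In particular, every bid in the front with price at least $t$ clears.

**Condition (A).** Put $q=y-N_o(t)$. If $q\le0$, then $S(o)\ge S$ and $o[m]\le b_{-i}[m]$. Hence $R_1(o)\ge R_1(b_{-i})$ and we are done. For $q>0$ we claim that
$$R_1(b_{-i})-R_1(o)\le K\big(g(y)-g(y-q)\big)t.$$
If $y-q\ge m$, this follows from $S(o)\ge g(y-q)t$ and $o[m]\le b_{-i}[m]$. If $y-q<m$, then $Kg(y-q)\le Kg(m)\le a$ by (3). The claim then follows from $R_1(o)\ge0$ and $b_{-i}[m]\ge t$.

Since $g(y)-g(y-q)\le g(y)q/a$, the right side of the claim is at most $\alpha qS$. On the other hand, Lemma 4.1(c), (4) and $e^{2c/a}\le1+\epsilon$ give
$$\sum_{j\in J}q_j^r\,P(b_{-j})\ \ge\ \frac{qS}{1+\epsilon}=\frac{\alpha qS}{\alpha+1}.$$
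Multiplying by $M=\gamma(\alpha+1)$ proves (A).

**Condition (B).** By Lemma 4.1(c) with $O=\emptyset$, bids of total size at least $y$ clear. At most $(\alpha+1)c$ of this size belongs to free identities. By (4), in every outcome,
$$X\ge\big(y-(\alpha+1)c\big)\Big(1-\frac{2c}a\Big)S\ge\big(y-(3\alpha+1)c\big)S .$$
Therefore
$$KS-X\le (K-y)g(y)t+(3\alpha+1)c\,t\le\Big(\frac1e+\frac5{12}\Big)a\,t\le a\,b_{-i}[m].$$
Thus $X\ge R_1(b_{-i})$, which proves (B). Lemma 4.2 now gives open SCP. Because this bound holds in every outcome, the factor $X/\bar X$ could be omitted from this mechanism.

**Welfare.** Now let $b=v$ be truthful, and let $y$ attain $S=S(b)$. Every price is at most $S$, and $b[k]\le b[K]\le S\le b[m]$. By Lemma 4.1(b), the bids covering $(0,y]$ are confirmed. An unconfirmed bid either offers less than $S$, or lies beyond position $K$ and so offers at most $S$. The lost value is therefore at most
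$$(k-y)S\le\Big(\frac a4+\frac ae\Big)b[m]\le\epsilon\Lambda .$$

**Revenue and burning.** We claim that, for every $i$,
$$R_1(b_{-i})\ge kS-\tfrac32a\,b[m].\tag{5}$$
If $R_1(b)=0$, then $kS\le\frac54a\,b[m]$ and (5) is trivial. Otherwise $y\ge m+2c$. Since $b_{-i}[y-c]\ge b[y]$, we get $S(b_{-i})\ge e^{-c/a}S$. Also $Ke^{-c/a}\ge K-\alpha c\ge k-\frac38a$, and (5) follows.

Part 2 follows from (5) and $S\ge v[k]$. Part 3 follows from (5), because $\gamma=1$ and the payments total at most $kS$. ∎

**Proof of Theorem 1.1.** Take $\alpha=\min\{\lfloor1/\rho\rfloor-1,\ \lfloor\sqrt{k/(8c)}\rfloor\}$. If $\alpha<3$, then $\rho+\sqrt{c/k}$ is bounded below by a constant, and the mechanism that confirms nothing suffices. Otherwise $\gamma=1$ and $\epsilon=O(\rho+\sqrt{c/k})$. Total utility equals confirmed value minus burning, so it is at least $(1-5\epsilon)\mathrm{OPT}$. Each stake $s$ earns at least $s(k\,v[k]-3\epsilon\,\mathrm{OPT})$. ∎

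The utility bound holds in particular when nobody colludes, and total utility never exceeds $\mathrm{OPT}$. So all coalitions together gain at most $5\epsilon\,\mathrm{OPT}$ by filing jointly.

### 4.3 MPC-Assisted, Random-Premium Mechanism

This mechanism is of theoretical interest. We have not optimized its constants, and we do not bound the amount it burns.

> **Parameters:** an integer $M\ge10^5$ with $\rho\le1/(2M)$ and $c\le k/(4M)$. Put
> $$L=\ln M,\quad a=\frac{48Lk}M,\quad D=3aL,\quad K=k-3c,\quad m=K-D.$$
>
> **Mechanism:** let
> $$g(y)=\Big(1+\frac{e^{(K-y)/a}}{M-1}\Big)^{-1},\qquad \theta(r)=\frac{g(r)}{g(r+a/3)} .$$
> Run the template with $\beta=1/M$, with $r$ uniform on $[m,K]$, and with
> $$S(b)=\max_{m\le y\le K}g(y)\,b[y],\qquad R(b)=\big(K\,S(b)-2D\,b[m]\big)^+,$$
> $$P_0(b)=\max\Big\{b[K+c],\ \max_{m\le y\le K}g(y)\,b[y+c]\Big\},$$
> $$P_r(b)=\max\big\{P_0(b),\ \theta(r)\,b[r+c]\big\}.$$

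**Theorem 4.4.** *The random-premium mechanism is open-SCP in the $(\rho,c)$-environment and has loss $O(\log^2M/M)$.*

*Proof.* The parameters satisfy $D=144L^2k/M\le k/4$, $m\ge k/2$ and $c\le a/(192L)$. Moreover $g(K)=1-\beta$. Write $\bar g=1-g$. Direct calculation gives
$$\theta(r)=1-(1-e^{-1/3})\,\bar g(r),\qquad \bar g(y-x)\le e^{x/a}\,\bar g(y)\quad(x\ge0).\tag{6}$$
In particular,
$$g(y)-g(y-x)\le\frac{2x}a\,\bar g(y)\qquad(0\le x\le a).\tag{7}$$

**Price bounds.** As before, we may assume $R(b_{-i})>0$. Let $y$ attain $S=S(b_{-i})$, and put $t=b_{-i}[y]>0$, so that $t-S=\bar g(y)t$. Positivity of $R$ gives $g(y)>2D/K\ge1/M$. Hence $K-y<2aL$, and so $y\ge m+a$.

By (1), for every identity $j$, the price $P_0(b_{-j})$ lies between $g(y-2c)t$ and $\max\{b_{-i}[K],S\}$. With (7), this gives
$$S-\frac{t-S}{48L}\ \le\ P_0(b_{-j})\ \le\ t.\tag{8}$$

Call $r$ *good* if $y-a/3\le r\le y-2c$. This interval lies in $[m,K]$ and has length at least $a/4$. So $r$ is good with probability at least $1/(12L)$. We claim that, for good $r$ and every $j$,
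$$\frac{S+t}2\ \le\ P_r(b_{-j})\ \le\ t.\tag{9}$$
For the upper bound, use (8) together with
$$\theta(r)\,b_{-j}[r+c]\le\theta(r)\,b_{-i}[r]\le\frac{S}{g(r+a/3)}\le\frac S{g(y)}=t.$$
For the lower bound, (1) gives $b_{-j}[r+c]\ge b_{-i}[r+2c]\ge t$, and (6) gives
$$\theta(r)\ge1-(e^{1/3}-1)\bar g(y)\ge1-\tfrac12\bar g(y).$$

**Condition (A).** Put $\Delta=S-S(o)\ge0$ and $q=y-N_o(t)$. The left side of (A) is at most $K\Delta$. If $q\le0$, then $\Delta=0$ and we are done, so assume $q>0$.

Since $g(K)=1-\beta$, we have $(1-\beta)P_0(o)\le S(o)$. For good $r$, Lemma 4.1(c) and (9) show that bids of $J$ with total size at least $q$ clear, each at a price of at least $(S+t)/2$. The right side of (A) is therefore at least
$$\frac{Mq}{12L}\Big(\frac{t-S}2+\Delta\Big)=\frac{4kq}a\Big(\frac{t-S}2+\Delta\Big).$$
If $q\ge a$, this is at least $K\Delta$. If $q<a$, then $y-q\ge m$, and so $S(o)\ge g(y-q)t$. By (7), $\Delta\le(2q/a)(t-S)$, and the displayed quantity is again at least $K\Delta$.

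**Condition (B).** Every price is at most $b[m]$, so the bids covering $(0,m]$ are confirmed in every outcome. Their total size is at least $m$, because $b[m]\ge t>0$.

Pretend that the free identity pays its base price on these bids. Then every identity $j$ always pays at least the lower bound in (8) per unit. With probability at least $(1-\sigma_j)/(12L)\ge1/(24L)$, it is regular and $r$ is good. It then pays at least $S+(t-S)/2$. Its expected price is thus at least $S$.

There is at most one free identity, and by (8) its pretended payment is at most $ct$. Hence
$$\bar X\ge mS-ct\ge KS-(D+c)t\ge R(b_{-i}).$$
Lemma 4.2 now gives open SCP.

**Welfare and revenue.** Let $b=v$ be truthful. The bids covering $(0,m]$ are confirmed, so the lost value is at most $(k-m)v[m]\le2D\,v[k/2]$.

Also $S(b_{-i})\ge(1-\beta)\,b_{-i}[K]\ge(1-\beta)\,v[k]$, and $K(1-\beta)\ge k-D$. Hence $R(b_{-i})\ge k\,v[k]-3D\,v[k/2]$ for every $i$. Both errors are at most $(6D/k)\,\mathrm{OPT}$. ∎

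Taking $M=\lfloor\min\{1/(2\rho),\,k/(4c)\}\rfloor$ gives the bound $O(\eta\log^2(4/\eta))$ in Theorem 1.2. If this $M$ is below $10^5$, the mechanism that confirms nothing suffices. When $c\le\rho^2k$, Theorem 1.1 gives loss $O(\rho)$.

## 5 Bounds on Miner Revenue

In this section all transactions have unit size, and $1\le c\le k$ are integers. We use only the dominance part of Definition 3.1. Throughout, the stake is divided equally among $n=\lceil1/\rho\rceil\le2/\rho$ miners. When they report separately, symmetry gives each of them a $1/n$ share of the expected revenue.

### 5.1 Optimality of the Loss

The next theorem completes the proof of Theorem 1.2.

**Theorem 5.1.** *If an open-SCP mechanism has loss $\delta$, then $\delta\ge\rho/64$ and $\delta\ge c/(6k)$.*

*Proof.* **The bound in $\rho$.** We may assume $\delta<1/8$. Put $\ell=\lfloor8\delta k\rfloor\le k-1$. Let $W_j$ be the profile with $k-j$ users of value $1$ and $j$ users of value $1/2$, all reporting separately.

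In $W_{\ell+1}$ all bids fit in the block, so the expected unconfirmed value is at most $\delta k$. By symmetry, each user of value $1/2$ is rejected with probability at most $2\delta k/(\ell+1)\le1/4$. A user of value $1$ in $W_\ell$ can therefore obtain utility at least $3/8$ by bidding $1/2$. By dominance, its expected payment in $W_\ell$ is at most $5/8$. The other users pay at most $1/2$, so the expected revenue in $W_\ell$ is at most $5k/8$.

Now let one miner add $\ell$ fake bids of price $1$ under fresh identities. The result is a truthful profile with $v[k]=1$ and $\mathrm{OPT}=k$, so its expected revenue is at least $7k/8$. The miner gains at least $k/(4n)\ge\rho k/8$ in reward, and pays at most $\ell\le8\delta k$. Dominance gives $\delta\ge\rho/64$.

**The bound in $c/k$.** Take $k$ users of value $1$. Form $\lfloor k/c\rfloor\ge k/(2c)$ coalitions of $c$ users each, and let everyone else report separately. The expected revenue is at least $(1-\delta)k$, so the users' total utility is at most $\delta k$. All utilities are nonnegative, so some coalition has utility at most $2\delta c$.

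Let this coalition lower all its bids to $1/2$. The result is a truthful profile for other values, and all its bids fit in the block. Hence at most $2\delta k$ of the coalition's bids are rejected in expectation. Each confirmed bid gives it utility at least $1/2$. Dominance yields $c/2-\delta k\le2\delta c\le2\delta k$, and so $\delta\ge c/(6k)$. ∎

### 5.2 Necessity of Favoring Stake

Call a TFM *stake-blind* if the confirmation probability of a user's bid never changes when that user and a miner replace their separate reports by a joint one. The next result adapts the zero-revenue argument of [CS23]. It shows that cash rebates alone cannot replace our lottery.

**Theorem 5.2.** *A stake-blind, open-SCP mechanism has zero miner revenue whenever all players report separately.*

*Proof.* Fix a miner and the separate reports $o$ of all other players. Let $\mu(o)$ be the miner's expected reward. Add a user of value $v$, and let $x(v)$ be its confirmation probability. Let $U(v)$ be its utility when it reports separately, and let $U'(v)$ be the utility of the user and the miner when they file jointly.

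By dominance and stake-blindness, both functions are upper envelopes of affine functions, with subgradient $x(v)$ at $v$. As in Myerson's lemma [Mye81],
$$U(v)-U(0)=\int_0^vx(w)\,dw=U'(v)-U'(0).$$
We have $U(0)=0$. Also $U'(0)\le\mu(o)$, since the miner could file the joint report alone with a fake zero bid. Dominance for the pair now gives
$$U(v)+\mu(o+v)\le U'(v)\le U(v)+\mu(o).$$
So adding a user never raises the miner's reward. With no users there are no payments, and the reward is zero. ∎

### 5.3 Necessity of an Additive Error

Together with Theorem 5.2, the next result proves Theorem 1.3.

**Theorem 5.3.** *Suppose a TFM satisfies dominance for single users and single miners. For every $\lambda\in(0,1]$ there is a profile of $k$ separate users with positive values whose expected revenue is at most $n\lambda\,v[k]$.*

*Proof.* Given a profile $o$, let $x_o(w)$ and $p_o(w)$ be the confirmation probability and expected payment of an additional user who bids $w$. By dominance, $x_o$ is nondecreasing, and for $u<w$,
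$$p_o(w)\le p_o(u)+w\big(x_o(w)-x_o(u)\big)\le u+w\big(x_o(w)-x_o(u)\big).\tag{10}$$

We prove the following by induction on $j$. For each $\lambda\in(0,1]$ there is a number $H(j,\lambda)\ge1$ such that, for every $o$ and every $A>0$, we can add $j$ bids from $[A,\,A\,H(j,\lambda)]$ one at a time, with expected payments at the time of addition summing to at most $\lambda$ times the smallest added bid.

For $j=0$ take $H=1$. For $j\ge1$, put $H'=H(j-1,\lambda/2)$ and $T=\lceil4H'/\lambda\rceil$. Some $l\in\{0,\dots,T-1\}$ satisfies
$$x_o(AT^{l+1})-x_o(AT^l)\le1/T.$$
First add the bid $w=AT^{l+1}$. By (10), it pays at most $2w/T\le(\lambda/2)\,w/H'$. Then add $j-1$ bids from $[w/H',w]$ using the induction hypothesis. All $j$ bids are at least $w/H'\ge A$, so the claim holds with $H(j,\lambda)=T^T$.

Apply the claim with $j=k$, starting from the profile with no users. Any miner could have submitted each added bid itself. So each addition raises a miner's expected reward by at most that bid's expected payment. The rewards start at zero, and hence each of the $n$ miners ends with at most $\lambda\,v[k]$. ∎
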